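\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\red}{/\!\!/}
\newcommand{\Wedge}[1]{{\textstyle\bigwedge^{#1}}}

\title[Gravity and constrained BF theory]{BV-equivalence between gravity and constrained BF theory in every dimension}
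\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three-dimensional gravity and nondegenerate BF theory are known to be related by a BV symplectomorphism. We prove that, in every dimension $n\geq 3$ and every signature, the BV theory of Palatini--Cartan gravity is strongly equivalent to the coisotropic reduction of BF theory along the simplicity constraint imposed on superfields. This constraint is the largest pointwise BV extension of the classical one, and the equivalence is the only pointwise one that fixes the classical fields. The equivalence is a special case of a theorem for all AKSZ theories with linear target. The reduction cannot be avoided for $n\geq4$, nor can nondegeneracy for $n=3$.
\end{abstract}

\maketitle

\section*{Introduction}

Two descriptions of the symmetries of an action functional may agree only on solutions. The BV formalism \cite{BV81} allows one to compare them off shell: one asks for a \emph{strong equivalence}, that is, a symplectomorphism of the extended spaces of fields that matches the BV actions. Three-dimensional General Relativity is classically a BF theory \cite{Witten}. Cattaneo, Schiavina and Selliah \cite{CSS} constructed a strong equivalence between the two, which trades the shift ghost of BF theory for the ghost of diffeomorphisms.

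Their theorem has since been extended to strata of all codimensions \cite{CaS} and to three-dimensional supergravity \cite{CMS}, and a one-dimensional analogue appears in \cite{Get}. Cattaneo and Menger \cite{CM} found a similar transformation for a particular four-dimensional BF theory, from which they obtain Euclidean gravity by a BV pushforward, up to zero modes and a nonlocal term of order $\hbar$. In arbitrary dimension the closest result is due to Grigoriev and Kotov \cite{GK}. They show that the presymplectic AKSZ model of gravity \cite{AG} has, at least locally, a symplectic quotient carrying a proper BV action, and they point out that this action is difficult to compare explicitly with the standard one.

Classically, gravity in dimension $n$ is BF theory subject to the simplicity constraint $B\propto e^{n-2}$ \cite{Ple,FKP}. In this paper we prove the following.
\begin{enumerate}
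\item For every $n\geq3$, the same constraint imposed on superfields defines a coisotropic submanifold of the BV space of BF theory. The reduction is strongly equivalent, by a global and explicit map, to Palatini--Cartan gravity with its diffeomorphism and Lorentz ghosts (Theorem \ref{thm:GR}). For $n=3$ the submanifold is open and one recovers the theorem of \cite{CSS}. For all $n$ we also obtain the explicit comparison missing in \cite{GK}.
\item Every AKSZ theory with linear target can be rewritten with diffeomorphism ghosts on its whole nondegenerate locus (Theorem \ref{thm:AKSZ}), and nondegenerate covariant constraints on its classical fields extend to BV reductions (Theorem \ref{thm:red}).
\item Among constructions without derivatives, the superfield constraint is the largest BV extension of the classical one, and the equivalence is unique (Theorem \ref{thm:unique}). Thus BF theory and the classical simplicity constraint determine the BV theory of gravity. In particular, the map of \cite{CSS} is unique.
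\item For $n\geq4$ gravity is not strongly equivalent to any AKSZ theory. For $n=3$ it is so near a solution exactly when the triad is nowhere degenerate (Proposition \ref{prop:sharp}).
\end{enumerate}

Our main tool is the operator $\exp(-\iota_\xi)$. It occurs in the generating function of \cite{CSS} and goes back to the BRST literature on gravity \cite{BT,BB}. Constraints on BF superfields that are preserved by the BV differential were used in \cite{GMR} to describe the Chalmers--Siegel theory. All our results are classical and concern closed manifolds; we do not address the boundary structures of \cite{CaS} or the quantum equivalence of \cite{CM}.

\section{Preliminaries}

We fix the conventions and describe the two classes of theories to be compared. Throughout, $M$ is a closed, connected, oriented manifold of dimension $n\geq2$.

\subsection{BV formalism}\label{sec:BV}
Fields are sections of bundles over $M$ whose fibres are finite-dimensional manifolds graded by ghost number. Functions on a fibre are smooth in the coordinates of degree zero and formal power series in the others. Setting the latter to zero gives the \emph{body}, which consists of the classical fields. Signs follow the total degree (form degree plus ghost number), coefficients stand to the left of the $dx^\mu$, and variations $\delta$ have degree zero.

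A map of spaces of fields is \emph{pointwise} if it comes from a bundle map over the identity of $M$, and a submanifold is \emph{pointwise} if it comes from a subbundle. By the formal inverse function theorem, a pointwise map is invertible if it is the identity on the body and its differential along the body is invertible.

\begin{definition}
A \emph{BV theory} $\fF=(\cF,\Omega,S,Q)$ consists of a space of fields, a symplectic form of degree $-1$, a local functional of degree $0$ and a vector field of degree $1$, with $\delta S=\Omega(Q,\delta)$ and $Q^2=0$. A \emph{strong equivalence} \cite{CSS} is a graded symplectomorphism that pulls one action back to the other.
\end{definition}

We write $(z,z^\dag)$ for the points of a shifted cotangent bundle $T^*[-1]\mathcal B$, and $(\delta z,z^\dag)$ for the tautological one-form, integration over $M$ included. The symplectic form is $(\delta_1z,\delta_2z^\dag)-(\delta_2z,\delta_1z^\dag)$.

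Let $\mathcal S\subset\mathcal B$ be given by $y=0$ in coordinates $(z,y)$. Then $\cC=T^*[-1]\mathcal B|_{\mathcal S}$ is coisotropic, its characteristic leaves are parametrised by $y^\dag$, and restriction of covectors identifies the leaf space with $T^*[-1]\mathcal S$. If $S|_\cC$ does not depend on $y^\dag$, then $Qy=0$ on $\cC$. So $Q$ is tangent to $\cC$, and it projects to the Hamiltonian vector field of the function induced by $S$ on the leaf space. We call the resulting BV theory the \emph{reduction} $\fF\red\cC$. All our coisotropic submanifolds will have this form after a symplectomorphism.

\subsection{General Relativity}
Let $H$ be a Lie group with Lie algebra $\fh$, and let $P\to M$ be a principal $H$-bundle. Infinitesimal diffeomorphisms and gauge transformations together form the Lie algebra $\fa=\Gamma(TP/H)$ of invariant vector fields on $P$. For a ghost $\xi\in\fa[1]$, the contraction $\iota_\xi$ is a derivation of degree zero of the forms on $P$. Our conventions are
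\[
L_\xi=[\iota_\xi,d],\qquad \iota_{[\xi,\xi]}=[L_\xi,\iota_\xi].
\]

\begin{definition}
Let $\Sigma$ be an $\fa$-invariant space of equivariant forms $\varphi$ on $P$, with an invariant action functional $S^0$. The \emph{minimal BV theory} $\fF_\Sigma$ has the space of fields $\cF_\Sigma=T^*[-1](\Sigma\times\fa[1])$ and the action
\begin{equation}\label{minimal}
S_\Sigma=S^0(\varphi)+(L_\xi\varphi,\varphi^\dag)+\tfrac12([\xi,\xi],\xi^\dag).
\end{equation}
\end{definition}

For gravity, let $n\geq3$, let $W$ be an oriented $n$-dimensional space with a scalar product of any signature, and let $H=SO(W)$. For a $W$-valued form $e$ of total degree one we put
\[
e^{[k]}_{a_1\dots a_{n-k}}=\tfrac1{k!}\,\epsilon_{a_1\dots a_{n-k}b_1\dots b_k}e^{b_1}\cdots e^{b_k}.
\]
Thus $e^{[n-2]}$ has values in $\Wedge2W^*\simeq\fh^*$. A dot will denote the pairing of dual spaces. The theory $\fF_{GR}(\Lambda)$ is the minimal BV theory of a coframe $e$ and a connection $\omega$ with
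\[
S^0_{GR}(\Lambda)=\int_M F_\omega\cdot e^{[n-2]}+\Lambda\, e^{[n]}.
\]
The connection splits $\xi$ into a vector field $\bar\xi$ on $M$ and a Lorentz ghost $\chi=-\iota_\xi\omega$. In these variables
\begin{align*}
Qe&=[\iota_{\bar\xi},d_\omega]e+[\chi,e], & Q\omega&=\iota_{\bar\xi}F_\omega+d_\omega\chi,\\
Q\bar\xi&=\tfrac12[\bar\xi,\bar\xi], & Q\chi&=\tfrac12\big([\chi,\chi]-\iota_{\bar\xi}^2F_\omega\big).
\end{align*}
Up to normalisations and signs, this is the theory of \cite{CSS} for $n=3$ and that of \cite{CS} for $n=4$.

\subsection{BF theory and AKSZ theories}
We use the AKSZ construction \cite{AKSZ} with a linear target, twisted by $P$. The target is a nonzero finite-dimensional graded vector space $\mathcal V=\bigoplus_{p=0}^{n-1}V_p[p]$ with coordinates $\sx^i$, those on $V_p$ having degree $p$. It carries a constant symplectic form of degree $n-1$,
\[
\langle X,X'\rangle=\varpi_{ij}X^iX'^j,\qquad \varpi_{ij}=-(-1)^{|\sx^i||\sx^j|}\varpi_{ji},
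\]
and a function $\Theta$ of degree $n$ whose Hamiltonian vector field $q$, defined by $\delta\Theta=\langle q(\sx),\delta\sx\rangle$, squares to zero. We assume that $H$ acts linearly on $\mathcal V$ preserving these data, that $V_1$ contains the adjoint representation $\fh$, and that
\begin{equation}\label{twist}
\partial_\gamma q(\sx)=\gamma\,\sx\qquad(\gamma\in\fh),
\end{equation}
where the right side is the infinitesimal action. For trivial $H$ these assumptions are empty.

A $\mathcal V$-valued form $X$ has \emph{degree zero} if each $X^i$ has total degree $|\sx^i|$. The space of fields $\cF$ consists of the equivariant $\mathcal V$-valued forms $\bX$ of degree zero on $P$ such that $\iota_\gamma\bX=\gamma$ for all $\gamma\in\fh$. In other words, $\bX$ is a connection plus a horizontal form. The $V_p$-valued $k$-form component has ghost number $p-k$. We write $\bX_g$ for the part of ghost number $g$, which is a section of a bundle $E_g\to M$. The bundle $E_0$ is affine, and we use the same letter for its model vector bundle.

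If $X$ and $X'$ are horizontal and equivariant, then $\langle X,X'\rangle$ is a form on $M$. By \eqref{twist}, the form $R(\bX)=d\bX+q(\bX)$ is horizontal. The \emph{AKSZ theory} $\fF$ is defined by
\begin{equation}\label{AKSZ}
\Omega(X,X')=\int_M\langle X,X'\rangle,\qquad Q\bX=R(\bX),\qquad \delta S=\Omega(R(\bX),\delta\bX).
\end{equation}
The last equation determines $S$ on the affine space $\cF$ up to a constant, which we fix. In a trivialisation of $P$ the Lagrangian is $\frac12\langle d\bX,\bX\rangle+\Theta(\bX)$. The restriction $S^0$ of $S$ to the body is the classical action, and it is $\fa$-invariant.

Counting form degrees shows that $\Omega$ pairs $E_g$ with $E_{-1-g}$. Hence $\cF=T^*[-1]\cF_{\geq0}$, with tautological form $\Omega(\delta\bX_{\geq0},\bX_{<0})$.

BF theory $\fF_{BF}$ is the case $\mathcal V=\fh^*[n-2]\oplus\fh[1]$. Here $\bX=(\bB,\bA)$ and
\[
\Omega_{BF}(\delta_1,\delta_2)=\int_M\delta_1\bA\cdot\delta_2\bB-\delta_2\bA\cdot\delta_1\bB,\qquad S_{BF}=\int_MF_\bA\cdot\bB .
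\]

\section{Strong equivalence}

We first compute the effect of $\exp(-\iota_\xi)$ on an arbitrary AKSZ theory. The equivalences are then obtained by restricting this computation to suitable submanifolds.

\subsection{Shifting superfields by the ghost}
For $Y\in\cF$ and $v\in\fa$, the forms $\iota_vY$ and $L_vY$ are equivariant. They are also horizontal, since $\iota_v$ and $L_v$ graded commute with $\iota_\gamma$ and annihilate constants. We may therefore define
\[
\sigma\colon\fa[1]\times\cF\longrightarrow\cF,\qquad \sigma(\xi,Y)=\exp(-\iota_\xi)Y,
\]
as well as
\begin{align*}
J_v(Y)&=\Omega(L_vY_{\geq0},Y_{<0}),\\
\mu_v(Y)&=\Omega(\iota_vY_{\geq0},Y_{\leq-2})+\tfrac12\Omega(\iota_vY_{-1},Y_{-1}).
\end{align*}

\begin{lemma}\label{lem:key}
Define $\xi^\dag$ as a pointwise function of $Y$ by $(v,\xi^\dag)=-\mu_v(Y)$. Then
\begin{align}
\sigma^*\Omega(\delta_1,\delta_2)&=\Omega(\delta_1Y,\delta_2Y)+(\delta_1\xi,\delta_2\xi^\dag)-(\delta_2\xi,\delta_1\xi^\dag),\label{keyOmega}\\
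\sigma^*S&=S(Y)+J_\xi(Y)+\tfrac12([\xi,\xi],\xi^\dag).\label{keyS}
\end{align}
\end{lemma}

\begin{proof}
The operator $\exp(-\iota_\xi)$ is an algebra automorphism, and it does not change the top component of a form on $M$. Hence it preserves the pairing $\Omega$ of horizontal forms.

Let $X,X'$ be horizontal, equivariant and of degree zero. Let $D$ be $\iota_v$ or $L_v$, with $v$ of any ghost number. The form $D\langle X,X'\rangle=\langle DX,X'\rangle-\langle DX',X\rangle$ integrates to zero, so
\begin{equation}\label{sym}
\Omega(DX,X')=\Omega(DX',X).
\end{equation}
Moreover, $\Omega(DX_g,X'_h)$ can be nonzero only for $g+h=-1$ if $D=L_v$, and only for $g+h=-2$ if $D=\iota_v$. It follows that, at fixed $v$,
\begin{equation}\label{moment}
\delta J_v=\Omega(L_vY,\delta Y),\qquad \delta\mu_v=\Omega(\iota_vY,\delta Y).
\end{equation}

Put $\bX=\sigma(\xi,Y)$. Since $\iota_\xi$ and $\iota_{\delta\xi}$ commute, $\delta\bX=\exp(-\iota_\xi)(\delta Y-\iota_{\delta\xi}Y)$. With $v=\delta_1\xi$ and $v'=\delta_2\xi$ we obtain
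\[
\sigma^*\Omega(\delta_1,\delta_2)=\Omega(\delta_1Y,\delta_2Y)-\Omega(\iota_vY,\delta_2Y)+\Omega(\iota_{v'}Y,\delta_1Y)+\Omega(\iota_vY,\iota_{v'}Y).
\]
By \eqref{moment}, this is \eqref{keyOmega} provided that the last term vanishes. Write $Y=\omega_0+X$, with $\omega_0$ a connection and $X$ horizontal. A contraction of $\omega_0$ is a $0$-form and a contraction of $Y$ has form degree less than $n$, so $\omega_0$ does not contribute. By \eqref{sym},
\[
\Omega(\iota_vX,\iota_{v'}X)=\Omega(\iota_v\iota_{v'}X,X).
\]
The left side is antisymmetric in $v,v'$ and the right side is symmetric, so both vanish.

For the action we use
\[
\exp(\iota_\xi)\,d\,\exp(-\iota_\xi)=d+L_\xi-\tfrac12\iota_{[\xi,\xi]},
\]
where the commutator series stops because contractions commute. Since also $q(\bX)=\exp(-\iota_\xi)q(Y)$, equations \eqref{AKSZ} and \eqref{moment} give, at fixed $\xi$,
\[
\delta(\sigma^*S)=\Omega\big(R(Y)+L_\xi Y-\tfrac12\iota_{[\xi,\xi]}Y,\,\delta Y\big)=\delta\big(S(Y)+J_\xi(Y)-\tfrac12\mu_{[\xi,\xi]}(Y)\big).
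\]
So the two sides of \eqref{keyS} differ by a function of $\xi$ alone. This function has ghost number zero and is therefore constant. It vanishes at $\xi=0$.
\end{proof}

\subsection{AKSZ theories}
\begin{definition}
A point $\varphi\in E_0$ over $x\in M$ is \emph{nondegenerate} if the linear map
\[
j_\varphi\colon (TP/H)_x\longrightarrow E_{1,x},\qquad j_\varphi(v)=\iota_v\varphi,
\]
is injective. A classical field is nondegenerate if all its values are.
\end{definition}

Let $U\subset E_0$ be an open set of nondegenerate points, and let $\cF|_U$ be the corresponding open subset of $\cF$. Choose a graded subbundle $K$ of the pullback of $E_{>0}$ to $U$ which is complementary to the image of $j$; a bundle metric provides one. Let $\cN\subset\cF_{\geq0}$ consist of the pairs $\psi=(\varphi,\kappa)$ such that $\varphi$ has values in $U$ and $\kappa$ has values in $K_\varphi$. Finally, put $\mathcal Z=\{Y\in\cF: Y_{\geq0}\in\cN\}$ and define
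\[
\pi\colon\fa[1]\times\mathcal Z\longrightarrow T^*[-1](\cN\times\fa[1]),\qquad \pi(\xi,Y)=(\psi,\xi,\psi^\dag,\xi^\dag).
\]
Here $\psi=Y_{\geq0}$, the covector $\psi^\dag$ is the restriction of $Y_{<0}$ to $T\cN$, and $\xi^\dag$ is as in Lemma \ref{lem:key}.

\begin{theorem}\label{thm:AKSZ}
The maps $\pi$ and $\sigma\colon\fa[1]\times\mathcal Z\to\cF|_U$ are invertible, and
\[
\Phi=\sigma\circ\pi^{-1}\colon T^*[-1](\cN\times\fa[1])\longrightarrow\cF|_U
\]
is a pointwise symplectomorphism which is the identity on the body. If $\cN$ is $\fa$-invariant, then
\begin{equation}\label{newaction}
\Phi^*S=S_K+(L_\xi\psi,\psi^\dag)+\tfrac12([\xi,\xi],\xi^\dag),
\end{equation}
where $S_K=S(Y)$ does not depend on $\xi$ and equals $S^0(\varphi)$ when $\kappa=0$.
\end{theorem}

\begin{proof}
Both maps are pointwise and are the identity on the body. Along the body, the differential of $\sigma$ is $(\delta\xi,\delta Y)\mapsto\delta Y-j_\varphi(\delta\xi)$. It is invertible because $E_{>0}=K_\varphi\oplus\operatorname{im}j_\varphi$.

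The differential of $\pi$ is the identity in nonnegative ghost number. In negative ghost number it is, up to a sign on the second summand, the map
\[
E_{<0}\simeq E_{\geq0}^*\longrightarrow (E_0\oplus K_\varphi)^*\oplus(TP/H)^*
\]
dual to the same decomposition, where duals take values in densities. So it is invertible as well, and the inverse function theorem applies to both maps.

On $\mathcal Z$ we have $\Omega(\delta Y_{\geq0},Y_{<0})=(\delta\psi,\psi^\dag)$. Hence \eqref{keyOmega} says that $\sigma^*\Omega$ is the pullback by $\pi$ of the canonical symplectic form. If $\cN$ is invariant, then $J_\xi(Y)=(L_\xi\psi,\psi^\dag)$, and \eqref{keyS} becomes \eqref{newaction}. The relation between $Y$ and $(\psi,\psi^\dag,\xi^\dag)$ does not involve $\xi$. If $\kappa=0$, then $Y$ has no component of positive ghost number, so $S(Y)$, which has ghost number zero, equals $S^0(\varphi)$.
\end{proof}

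When the fields include a coframe there is a natural choice of $K$, and $S_K$ has a closed form. Suppose that $V_1=\fg\oplus\fk$ as a representation of $H$, with $\fh\subset\fg$ and $\dim\fg/\fh=n$. Let $U$ be the set where the $\fg$-component of $\varphi$ is a Cartan connection, that is, maps each tangent space of $P$ isomorphically to $\fg$. Let $K$ consist of all the ghosts except the $\fg$-valued $0$-form; then $\cN$ is invariant. Write $Y=Y'+\zeta$, where $\zeta$ is the $n$-form conjugate to the omitted ghost. The components of $Y'$ are exactly $\psi$ and $\psi^\dag$.

\begin{corollary}\label{cor:coframe}
Let $w\in\fa$, of ghost number $2$, be defined by requiring that $\iota_w\varphi$ and the $0$-form part of $q(Y')$ have the same $\fg$-component. Then $\fF|_U$ is strongly equivalent to the BV theory with action
\[
S(Y')-\mu_w(Y')+(L_\xi\psi,\psi^\dag)+\big(\tfrac12[\xi,\xi]-w,\,\xi^\dag\big).
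\]
If $\fk=0$ and $V_p=0$ for $p\geq2$, this is the minimal BV theory \eqref{minimal} of $S^0$.
\end{corollary}

\begin{proof}
The top form $\zeta$ pairs only with the $0$-form part of the $\fg$-component of $R(Y'+t\zeta)$, which is that of $q(Y')$. Integrating \eqref{AKSZ} over $t\in[0,1]$ gives
\[
S(Y)-S(Y')=\Omega(\iota_w\varphi,\zeta)=\mu_w(Y)-\mu_w(Y')=-(w,\xi^\dag)-\mu_w(Y').
\]
Substitute this in \eqref{newaction}. In the last case $K=0$, so $S_K=S^0$.
\end{proof}

\begin{remark}
The last case of the corollary covers Chern--Simons theory for every quadratic Lie algebra $\fg$ with a subalgebra $\fh$ of codimension three. This includes Einstein gravity with any cosmological constant and conformal gravity. It also covers the Poisson sigma models of two-dimensional dilaton gravity.

The proofs so far are unchanged if $\mathcal V$ has fermionic directions outside $\fg$, with signs governed by the total parity. The corollary then applies to extended Chern--Simons supergravities, where $w$ is quadratic in the supersymmetry ghosts. The case of one gravitino is the subject of \cite{CMS}.
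\end{remark}

\subsection{Constrained theories}
\begin{definition}
A \emph{covariant constraint} is an $\fa$-invariant space $\Sigma$ of nondegenerate classical fields which is either a pointwise submanifold or the graph of a differential operator expressing some components in terms of the others. Its \emph{BV extension} is
\[
\cC_\Sigma=\big\{\exp(-\iota_\xi)(\varphi+Y_{<0})\ :\ \xi\in\fa[1],\ \varphi\in\Sigma,\ Y_{<0}\text{ arbitrary}\big\}\subset\cF .
\]
\end{definition}

\begin{theorem}\label{thm:red}
For every covariant constraint, $\cC_\Sigma$ is a coisotropic submanifold to which $Q$ is tangent, and $(\xi,\varphi,Y_{<0})$ are global coordinates on it. The reduction $\fF\red\cC_\Sigma$ is strongly equivalent to the minimal BV theory $\fF_\Sigma$ of $S^0|_\Sigma$. The quotient map keeps $\varphi$ and $\xi$, and the antifields are given by
\begin{equation}\label{antifields}
(\delta\varphi,\varphi^\dag)=\Omega(\delta\varphi,Y_{-1}),\qquad (v,\xi^\dag)=-\Omega(\iota_v\varphi,Y_{-2})-\tfrac12\Omega(\iota_vY_{-1},Y_{-1}),
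\end{equation}
for $\delta\varphi$ tangent to $\Sigma$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:AKSZ} to the set $U$ of all nondegenerate points and to any complement $K$, invariant or not. Regard $\Sigma$ as the submanifold $\{\kappa=0,\ \varphi\in\Sigma\}$ of $\cN$. Then
\[
\Phi^{-1}(\cC_\Sigma)=T^*[-1](\cN\times\fa[1])\big|_{\Sigma\times\fa[1]} .
\]
This has the form discussed in Section \ref{sec:BV}; for a graph $y=f(z)$ one uses the coordinates $(z,y-f(z))$. So $\cC_\Sigma$ is coisotropic, its leaf space is $\cF_\Sigma$, and the quotient map is \eqref{antifields}.

For $Y=\varphi+Y_{<0}$ we have $S(Y)=S^0(\varphi)$ by ghost number. We also have $J_\xi(Y)=(L_\xi\varphi,\varphi^\dag)$, because $L_\xi\varphi$ is tangent to $\Sigma$. By \eqref{keyS}, the restriction of $S$ to $\cC_\Sigma$ is the pullback of \eqref{minimal}. The remaining claims follow as in Section \ref{sec:BV}.
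\end{proof}

If $\Sigma$ is pointwise, so is $\cC_\Sigma$. The tangent space to its fibre at a point $\varphi$ of the body is
\begin{equation}\label{tangent}
T_\varphi\cC_\Sigma=\operatorname{im}j_\varphi\oplus T_\varphi\Sigma\oplus E_{<0}.
\end{equation}
We shall need two properties that a pointwise constraint may have at each such point.
\begin{enumerate}
\item[(a)] The products $\lambda\wedge t$, with $\lambda\in T_x^*M$ and $t\in T_\varphi\Sigma$, span $E_{-1}$.
\item[(b)] If $t\in E_g$ with $g>0$, and $\lambda\wedge t\in T_\varphi\cC_\Sigma$ for all $\lambda\in T^*_xM$, then $t\in T_\varphi\cC_\Sigma$.
\end{enumerate}

\subsection{The simplicity constraint}
Let $n\geq3$ and $H=SO(W)$. The \emph{simplicity constraint} in BF theory is
\[
\Sigma=\{(B,A)=(e^{[n-2]},\omega)\},
\]
with $e$ a coframe and $\omega$ any connection. The restriction of $S^0_{BF}$ to it is $S^0_{GR}(0)$.

\begin{lemma}\label{lem:simple}
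The form $e^{[n-2]}$ determines $e$ for odd $n$, and determines it up to sign for even $n$. The space $\Sigma$ is a pointwise covariant constraint with properties \textup{(a)} and \textup{(b)}.
\end{lemma}

\begin{proof}
Invariance is clear. Fix a coframe at $x$. Use it to identify $W$ with $T=T_xM$, and use its volume form to identify $\Wedge{n-k}T^*$ with $\Wedge kT$. The $\bB$-component of $E_g$ becomes $\operatorname{Hom}(\Wedge2T,\Wedge{2+g}T)$. Up to signs, $\lambda\wedge$ becomes the contraction $\iota_\lambda$, the operator $\iota_v$ becomes $v\wedge$, and for any coframe $e\in GL(T)$ the form $e^{[n-2]}$ becomes $\det(e)\Wedge2e^{-1}$.

If this map is the identity, then $e$ preserves all planes. As $n\geq3$, it preserves all lines, so it is a scalar whose $(n-2)$-th power is $1$. This gives the first claim. The admissible values of $B$ form an orbit of a real algebraic group, hence an embedded submanifold. Differentiating at $e=1$ in the direction $k\in\operatorname{End}T$, we see that its tangent space consists of the maps
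\[
\hat h(a,b)=ha\wedge b+a\wedge hb,\qquad h=\tfrac12\operatorname{tr}k-k.
\]
Since $n\neq2$, the endomorphism $h$ is arbitrary.

The $\bB$-component of $j_\varphi(v)$ is $(a,b)\mapsto\pm\bar v\wedge a\wedge b$, where $\bar v\in T$ is the projection of $v$. On vertical vectors $j_\varphi$ is an isomorphism onto the $\bA$-component of $E_1$. Thus $\varphi$ is nondegenerate, and $T_\varphi\cC_\Sigma$ contains all the $\bA$-directions. It remains to check (a) and (b) for the $\bB$-components.

(a) For $h=\nu\otimes v$, with $\nu\in T^*$ and $v\in T$, we have
\[
\iota_\lambda\hat h(a,b)=\big(\lambda(a)\nu(b)-\lambda(b)\nu(a)\big)v+\lambda(v)\big(\nu(a)b-\nu(b)a\big).
\]
Summing over $v$ and $\lambda$ in dual bases gives $(n-1)(\nu(a)b-\nu(b)a)$. So the span contains the second term, and hence the first. The first terms span $\operatorname{Hom}(\Wedge2T,T)$.

(b) Let $g=1$, and suppose that each $\iota_\lambda t$ has the form $\hat h$. Then $a\wedge b\wedge\iota_\lambda t(a,b)=0$ for all $\lambda,a,b$. Complete independent vectors $a,b$ to a basis and let $\lambda$ run through the dual basis. This shows that every monomial of $t(a,b)$ contains both $a$ and $b$. In a fixed basis $(f_i)$ we can therefore write
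\[
t(f_i,f_j)=\sum_{k\neq i,j}c^k_{ij}\,f_k\wedge f_i\wedge f_j,\qquad c^k_{ij}=c^k_{ji}.
\]
Polarising $a\wedge t(a,f_j)=0$ gives $f_l\wedge t(f_i,f_j)+f_i\wedge t(f_l,f_j)=0$. Hence $c^k_{ij}=c^k_{lj}$ whenever $i,j,k,l$ are distinct, so $c^k_{ij}=c^k$ depends only on $k$. This means that $t(a,b)=v\wedge a\wedge b$ with $v=\sum c^kf_k$, and $t\in\operatorname{im}j_\varphi$.

Let $g=2$, and suppose that $\iota_\lambda t(a,b)=v_\lambda\wedge a\wedge b$ for every $\lambda$. The identity $4t(a,b)=\sum_if_i\wedge\iota_{f^i}t(a,b)$ gives $a\wedge t(a,b)=0$. Therefore
\[
\lambda(a)\,t(a,b)=\iota_\lambda\big(a\wedge t(a,b)\big)+a\wedge\iota_\lambda t(a,b)=0,
\]
and $t=0$. For $g\geq3$ the hypothesis is that $\iota_\lambda t=0$ for all $\lambda$, and again $t=0$.
\end{proof}

For even $n$, the sign of $e$ is changed by the central element $-1\in H$, which preserves all the data of $\fF_{GR}$. When comparing with $\fF_{BF}$ we divide the bundle of fields of gravity by this sign, so that coframes are understood locally and up to sign. Alternatively, one can pull the submanifold below back to the double covering.

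A \emph{coframe superfield} is a horizontal equivariant $W$-valued form $\bE$ of total degree one whose $1$-form component is a coframe.

\begin{theorem}\label{thm:GR}
In every dimension $n\geq3$ and every signature,
\[
\cC=\{(\bB,\bA)\ :\ \bB=\bE^{[n-2]}\text{ for a coframe superfield }\bE\}
\]
is a pointwise coisotropic submanifold of $\cF_{BF}$ to which $Q_{BF}$ is tangent, and $\fF_{BF}\red\cC$ is strongly equivalent to $\fF_{GR}(0)$. Every point of $\cC$ has a unique expression
\begin{equation}\label{explicit}
\bB=\exp(-\iota_\xi)\big(e^{[n-2]}+\beta_1+\beta_2\big),\qquad \bA=\exp(-\iota_\xi)\big(\omega+\alpha_1+\dots+\alpha_{n-1}\big),
\end{equation}
with $\alpha_k,\beta_k$ of ghost number $-k$, and the antifields of gravity are given by
\begin{gather*}
(\delta\omega,\omega^\dag)=\int_M\delta\omega\cdot\beta_1,\qquad (\delta e,e^\dag)=-\int_M\alpha_1\cdot\delta\big(e^{[n-2]}\big),\\
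(\delta\xi,\xi^\dag)=\int_M\alpha_2\cdot\iota_{\delta\xi}e^{[n-2]}-(\iota_{\delta\xi}\alpha_1)\cdot\beta_1-(\iota_{\delta\xi}\omega)\cdot\beta_2 .
\end{gather*}
\end{theorem}

\begin{proof}
Formula \eqref{explicit} describes $\cC_\Sigma$, and the expressions for the antifields are \eqref{antifields}. By Theorem \ref{thm:red} and Lemma \ref{lem:simple}, it suffices to show that $(\bE,\bA)\mapsto(\bE^{[n-2]},\bA)$ is a surjective submersion onto $\cC_\Sigma$.

By the inverse function theorem, a coframe superfield is uniquely of the form
\begin{equation}\label{Eform}
\bE=\exp(-\iota_{\bar\xi})(e+e_2+\dots+e_n),
\end{equation}
with $\bar\xi$ a ghost vector field on $M$, $e$ a coframe and $e_k$ a $k$-form. Put $\ell(X)_{ab}=X^ce^{[n-3]}_{abc}$. Since $\exp(-\iota_{\bar\xi})$ is multiplicative, $\bE^{[n-2]}$ has the form \eqref{explicit} with
\[
\beta_1=\ell(e_2),\qquad \beta_2=\ell(e_3)+(\text{a term quadratic in }e_2).
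\]
The map $\ell$ commutes with left multiplication by forms, and it sends the $W$-valued $1$-forms onto the $\bB$-component of $T_\varphi\Sigma$. By (a), it is onto in form degrees $n-1$ and $n$. Hence $(e_2,\dots,e_n)\mapsto(\beta_1,\beta_2)$ is a surjective submersion.

The second equation in \eqref{explicit} reads $\bA=\chi+\omega+\exp(-\iota_{\bar\xi})(\alpha_1+\dots+\alpha_{n-1})$. For fixed $\bar\xi$ this is a triangular change of variables between $\bA$ and $(\chi,\omega,\alpha_1,\dots,\alpha_{n-1})$, so it puts no condition on $\bA$.
\end{proof}

\begin{remark}
For $n=3$ the submanifold $\cC$ is the open set of nondegenerate $B$, and no quotient is taken. In the variables $(e,\omega,\bar\xi,\chi)$, the antifields of $\chi$ and $\omega$ become $\chi^\dag=\beta_2$ and $\omega^\dag=\beta_1-\iota_{\bar\xi}\beta_2$. The $0$-form and $1$-form components of $\bB$ are then
\[
-\iota_{\bar\xi}e+\tfrac12\iota_{\bar\xi}^2\omega^\dag+\tfrac13\iota_{\bar\xi}^3\chi^\dag,\qquad e-\iota_{\bar\xi}\omega^\dag-\tfrac12\iota_{\bar\xi}^2\chi^\dag,
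\]
as in the generating function of \cite{CSS}.
\end{remark}

\subsection{The cosmological term and other Lagrangians}

\begin{proposition}\label{prop:Lambda}
The functional $\int_M\bE^{[n]}$ is well defined on $\cC$, and $S_{BF}|_\cC+\Lambda\int_M\bE^{[n]}$ is the pullback of $S_{GR}(\Lambda)$.
\end{proposition}

\begin{proof}
By \eqref{Eform}, the top component of $\bE^{[n]}$ is $e^{[n]}$.
\end{proof}

For $n=3$ and $n=4$ this functional is the restriction of the usual cosmological term of BF theory, which is cubic or quadratic in $\bB$, respectively.

\begin{remark}
The model of \cite{AG,GK} has the fields $(\bE,\bA)$. Up to normalisations, its presymplectic form and its action are the pullbacks of $\Omega_{BF}$ and of the action in Proposition \ref{prop:Lambda}. We have constructed a surjective submersion from this model onto $\cF_{GR}$ which matches both. Its symplectic quotient is therefore, globally, the standard BV theory of gravity.
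\end{remark}

One can also let the constraint relate $B$ to $A$. Consider BF theory for the de Sitter or anti-de Sitter algebra $\fh\oplus W$, still with $H=SO(W)$. Impose $A=\omega+e$ and $B=(e^{[n-2]},0)$, with $e$ a coframe. The $\fh$-component of $F_A$ is $F_\omega$ plus a multiple of $e\wedge e$. So Theorem \ref{thm:red} exhibits $\fF_{GR}(\Lambda)$, in every dimension, as a reduction of a BF theory without any added term. If one allows larger targets and differential constraints, there is no restriction on the Lagrangian.

\begin{corollary}
Let $H$ be any Lie group, with finite-dimensional representations $W$ and $W'$, where $\dim W=n$. Let $\mathcal L$ be an $\fa$-equivariant local $n$-form, of any differential order, in a connection $\omega$, a $W$-valued coframe $e$ and a $W'$-valued matter field $m$. The minimal BV theory of $\int_M\mathcal L$ is strongly equivalent to a reduction of an AKSZ theory that does not depend on $\mathcal L$.
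\end{corollary}

\begin{proof}
Let $\fh\ltimes W$ act affinely on $W$, and on $W'$ through $\fh$. Take as target the shifted cotangent bundle $T^*[n-1]\big((\fh\ltimes W)[1]\oplus W\oplus W'\big)$, with the lift of the Chevalley--Eilenberg differential. The classical action is
\[
\int_MF_\omega\cdot B+d_\omega e\cdot B'+(d_\omega y+e)\cdot\rho+d_\omega m\cdot\rho',
\]
where $y$ is a $W$-valued $0$-form. Require that $e$ be a coframe, with dual frame $(f_a)$, that $B$, $B'$, $y$ and $\rho'$ vanish, and that $\rho_a=\frac1n\iota_{f_a}\mathcal L$. This is a covariant constraint. Since $e^a\iota_{f_a}\mathcal L=n\mathcal L$, the action restricts to $\int_M\mathcal L$, and Theorem \ref{thm:red} applies.
\end{proof}

\section{Uniqueness and optimality}

\subsection{Uniqueness}
We say that an odd vector field $Q$ of degree one is of \emph{first order} if, in local fibre coordinates $u^a$,
\[
Qu^a=\partial_\mu u^b\,\Gamma^{\mu a}_b(x,u)+r^a(x,u).
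\]
This property does not depend on the coordinates, and it passes to $Q$-invariant pointwise submanifolds and pointwise quotients. If a pointwise map $f$ intertwines two such vector fields $Q'$ and $Q$, then comparing the coefficients of $\partial_\mu u^b$ gives
\begin{equation}\label{symbol}
\Gamma'^{\mu c}_b\,\partial_cf^a=\partial_bf^{a'}\,\Gamma^{\mu a}_{a'}(x,f).
\end{equation}

At a point of the body, let $T=\bigoplus T_g$ be the tangent space to the fibre, where $T_g$ is spanned by the directions of the coordinates of ghost number $g$. The matrices $\Gamma^\mu$ define maps $\theta^\mu\colon T_g\to T_{g-1}$, and by \eqref{symbol} the differential of $f$ commutes with them. For an AKSZ theory, $T_g=E_g$ and $\theta^\mu=\pm dx^\mu\wedge$.

\begin{lemma}\label{lem:rigid}
Let $Q$ be of first order and tangent to two pointwise submanifolds $\mathcal D$ and $\mathcal D'$. Suppose that the body of $\mathcal D'$ is contained in that of $\mathcal D$. At each point of the body of $\mathcal D'$, let $T'$ be the tangent space to the fibre of $\mathcal D'$ and let $N$ be the normal space to the fibre of $\mathcal D$. Assume that
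\begin{enumerate}
\item[(i)] $T'_{g-1}=\sum_\mu\theta^\mu T'_g$ for all $g\leq0$;
\item[(ii)] for $g>0$, no nonzero element of $N_g$ is annihilated by all the $\theta^\mu$.
\end{enumerate}
Then $\mathcal D'\subset\mathcal D$.
\end{lemma}

\begin{proof}
Choose local fibre coordinates $(z,y)$ with $\mathcal D=\{y=0\}$, and fibre coordinates $u$ on $\mathcal D'$. Let $\fm$ be the ideal generated by the $u^a$ of nonzero degree. The restrictions of the $y$ to $\mathcal D'$ lie in $\fm$. We assume that they lie in $\fm^k$, with $k\geq1$, and show that they lie in $\fm^{k+1}$. This suffices, because $\bigcap_k\fm^k=0$.

At a point of the body, the terms of order $k$ in $y$ define a graded symmetric $k$-linear map $y_k\colon T'\times\dots\times T'\to N$ of degree zero. By definition it vanishes if an argument lies in $T'_0$.

Consider the $y$-components of \eqref{symbol} for the inclusion of $\mathcal D'$, modulo $\fm^k$. The coefficient of $\partial_\mu z$ in $Qy$ vanishes on $\mathcal D$, so its restriction to $\mathcal D'$ lies in $\fm^k$ and drops out. The derivatives $\partial_by$ lie in $\fm^{k-1}$, and in $\fm^k$ if $u^b$ has degree zero. Hence the remaining coefficients $\Gamma$ and $\Gamma'$ may be replaced by their values on the body. We obtain, for homogeneous arguments,
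\begin{equation}\label{linear}
y_k(\theta^\mu t_1,t_2,\dots,t_k)=\pm\,\theta^\mu y_k(t_1,t_2,\dots,t_k).
\end{equation}
By (i), equation \eqref{linear} and descending induction from degree zero, $y_k$ vanishes whenever an argument has nonpositive degree.

Now let all the $t_i$ have positive degree, and use induction on the sum $g$ of their degrees. The left side of \eqref{linear} vanishes, either because $\theta^\mu t_1$ has degree zero or by the induction hypothesis. Thus $y_k(t_1,\dots,t_k)\in N_g$ is annihilated by all the $\theta^\mu$, and it is zero by (ii). So $y_k=0$ at every point of the body.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $\Sigma$ be a pointwise covariant constraint with property \textup{(a)}.
\begin{enumerate}
\item There is exactly one pointwise strong equivalence between $\fF\red\cC_\Sigma$ and $\fF_\Sigma$ which is the identity on the classical fields.
\item If \textup{(b)} also holds, then $\cC_\Sigma$ contains every pointwise submanifold of $\cF$ which has body $\Sigma$ and to which $Q$ is tangent.
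\end{enumerate}
Both statements apply to the simplicity constraint, for every $n\geq3$.
\end{theorem}

\begin{proof}
We begin with (2). Let $\mathcal D'$ be such a submanifold and let $\mathcal D=\cC_\Sigma$. The space $T'$ is stable under the $\theta^\mu$, and $T'_0=T_\varphi\Sigma$. By (a), we have $\sum\theta^\mu T'_0=E_{-1}$. Since $\sum\theta^\mu E_g=E_{g-1}$ for $g<0$, it follows that $T'_{<0}=E_{<0}$ and that (i) holds. Condition (ii) is property (b). Lemma \ref{lem:rigid} gives $\mathcal D'\subset\cC_\Sigma$.

For (1), two such equivalences differ by a pointwise automorphism $\Psi$ of $\cF_\Sigma$ which preserves $Q_\Sigma$ and fixes the body. The vector field $Q_\Sigma$ is of first order, because $\cF_\Sigma$ is a pointwise quotient of $\cC_\Sigma$. Let $T$ be the tangent space to the fibre of $\cF_\Sigma$ at $\varphi$. It is a quotient of \eqref{tangent}, compatibly with the $\theta^\mu$, and the quotient map is an isomorphism in nonnegative degrees. Hence $T$ satisfies (i), by (a). It also satisfies (ii): an element of $\operatorname{im}j_\varphi$ is a form of degree less than $n$, so it is annihilated by all the $dx^\mu\wedge$ only if it is zero.

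Apply Lemma \ref{lem:rigid} in $\cF_\Sigma\times\cF_\Sigma$, with $\mathcal D$ the diagonal and $\mathcal D'$ the graph of $\Psi$. Both $T'$ and $N$ are isomorphic to $T$, compatibly with the $\theta^\mu$. Therefore $\Psi$ is the identity. The last claim follows from Lemma \ref{lem:simple}.
\end{proof}

The competing submanifolds and maps in this theorem are not assumed to be covariant, and the submanifolds need not be coisotropic. A cosmological term does not change the coefficients $\Gamma^\mu$, so (1) holds for $\fF_{GR}(\Lambda)$ as well. Property (a) is automatic when $\Sigma$ is open, so (1) also applies to the last case of Corollary \ref{cor:coframe}.

\subsection{Necessity of the hypotheses}
In the next statement, strong equivalences are arbitrary smooth ones and need not be local.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item For $n\geq4$, no nonempty open subset of a minimal BV theory, and in particular of $\fF_{GR}(\Lambda)$, is strongly equivalent to an open subset of an AKSZ theory on $M$.
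\item In the last case of Corollary \ref{cor:coframe}, which includes three-dimensional gravity, form the minimal BV theory on all classical fields, degenerate ones included. A solution $\varphi$ has a neighbourhood strongly equivalent to an open subset of an AKSZ theory on $M$ if and only if $\varphi$ is nondegenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $V_p$ is dual to $V_{n-1-p}$, some $V_p$ with $p\geq2$ is nonzero. So the AKSZ theory has fields of ghost number $2$, while a minimal BV theory has none.

(2) Sufficiency is Corollary \ref{cor:coframe}. For necessity, note that a strong equivalence sends solutions to solutions and identifies the complexes obtained by linearising $Q$ there. For an AKSZ theory this complex has the symbol of the de Rham complex. It is elliptic, so its cohomology is finite-dimensional. We show that this fails for the minimal theory if $j=j_\varphi$ is singular at a point $x$.

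Let $D$ be the linearisation of $R$ at $\varphi$. Contracting $R(\varphi)=0$ with $v\in\fa$ gives $L_v\varphi=\pm D(jv)$. The cohomology of the minimal theory in ghost number zero is thus $\ker(D|_{\Gamma(E_0)})/D(j\fa)$. It contains
\[
D\Gamma(E_1)/D(j\fa)\simeq\Gamma(E_1)\big/\big(j\fa+\ker D|_{\Gamma(E_1)}\big).
\]
Here $E_1$ consists of $0$-forms, so $\ker D|_{\Gamma(E_1)}$ is finite-dimensional. It remains to show that $\Gamma(E_1)/j\fa$ is infinite-dimensional.

By Borel's lemma, Taylor expansion at $x$ maps this space onto the cokernel of the square matrix $j$ over $\mathbb R[[x^1,\dots,x^n]]$. Suppose that this cokernel is finite-dimensional. Then, for some $k$, it is annihilated by $(x^1)^k$ and by $(x^2)^k$, so each of these scalar matrices factors through $j$. Taking determinants, we find that $\det j$ divides a power of $x^1$ and a power of $x^2$. By unique factorisation it is a unit, which contradicts $\det j(x)=0$.
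\end{proof}

\end{document}
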